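\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\bignorm}[1]{\bigl\lVert #1 \bigr\rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\wt}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nmin}{N_{\min}}
\newcommand{\Nmax}{N_{\max}}
\newcommand{\Lmax}{L_{\max}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title[A short proof of almost optimal local regularity for DKG]{A short proof of almost optimal local regularity for the Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}


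\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of D'Ancona, Foschi and Selberg that the Dirac-Klein-Gordon (DKG) system in $1+3$ dimensions is locally well posed in $H^s \times H^{s+1/2} \times H^{s-1/2}$ for every $s>0$. The iteration takes place in a single $X^{s,b}$ space with $b<1/2$. Both nonlinearities are then controlled by one symmetric trilinear estimate, which is proved without separating cases. No Strichartz or bilinear estimate is quoted, and no interpolation is used.
\end{abstract}

\maketitle

\section{Introduction}

The Dirac-Klein-Gordon (DKG) system couples a spinor $\psi : \R^{1+3} \to \C^4$ to a scalar $\phi : \R^{1+3} \to \R$ through the equations
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
  &(-i\gamma^\nu \partial_\nu + M)\psi = g\phi\psi,
  \\
  &(\partial_t^2 - \Delta + m^2)\phi = g\,\psi^\dagger\gamma^0\psi.
\end{aligned}
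\right.
\end{equation}
Here $M,m \ge 0$ and $g>0$ are constants, and $\gamma^0,\dots,\gamma^3$ are the Dirac matrices. All we need to know about them is that $\beta = \gamma^0$ and $\alpha^j = \gamma^0\gamma^j$ ($j=1,2,3$) are Hermitian and satisfy
\begin{equation}\label{Matrices}
  \beta^2 = I, \qquad (\alpha\cdot\xi)^2 = \abs{\xi}^2 I, \qquad
  (\alpha\cdot\xi)\beta = -\beta(\alpha\cdot\xi) \qquad (\xi \in \R^3).
\end{equation}
We prescribe initial data, with $\phi_0$ and $\phi_1$ real,
\begin{equation}\label{Data}
  (\psi,\phi,\partial_t\phi)\big\vert_{t=0} = (\psi_0,\phi_0,\phi_1) \in
  \mathcal D^s := H^s \times H^{s+1/2} \times H^{s-1/2}.
\end{equation}
For the scaling of the massless system the critical exponent is $s=0$.

Local well-posedness (LWP) for $s>1/2$ follows from Strichartz estimates. The results for rougher data use null structure. That of $\psi^\dagger\gamma^0\psi$ was found by Klainerman and Machedon, and was expressed through the eigenspaces of the Dirac operator by Beals and Bezard \cite{BB}. Bournaveas \cite{Bournaveas} reached $s=1/2$, and Fang and Grillakis \cite{FG} lowered the regularity of the spinor further. D'Ancona, Foschi and Selberg \cite{DFS} then discovered that, by duality, the same null form governs the Dirac equation, and they obtained LWP for all $s>0$. Tesfahun \cite{Tesfahun} extended this to other pairs of Sobolev exponents, and Bejenaru and Herr \cite{BH} proved global existence for small data in $\mathcal D^s$, $s>0$, when $2M>m>0$. The case $s=0$ is listed as open in the recent account \cite{Borges}.

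Our purpose is to give a simpler proof of the theorem of \cite{DFS}. In the statement, the first order unknown $u$ and the spaces $X^{s,b}(S_T)$ are those of Section \ref{Prelim}.

\begin{theorem}\label{Thm1}
DKG in $1+3$ dimensions is LWP in $\mathcal D^s$ for all $s>0$. More precisely, fix $b$ with
\begin{equation}\label{bRange}
  \max\Bigl(\frac14, \frac12 - \frac s3\Bigr) < b < \frac12.
\end{equation}
For each ball in $\mathcal D^s$ there is $T>0$ such that, for all data in the ball, \eqref{DKG}, \eqref{Data} has a solution with
$$
  (\psi,\phi,\partial_t\phi) \in C([0,T];\mathcal D^s), \qquad u \in X^{s,1-b}(S_T).
$$
The solution is a Lipschitz function of the data in both of these spaces. It is the only solution in $C([0,T];\mathcal D^s)$ for which $u \in X^{s,b}(S_T)$.
\end{theorem}

We also obtain existence and uniqueness in the iteration spaces of \cite{DFS}; see Remark \ref{Comparison}.

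The proofs in \cite{DFS,Tesfahun} iterate with modulation exponents above $1/2$. After duality one of the three factors has an exponent below $1/2$, and the argument branches according to which factor this is, which signs occur, which modulation is largest and which frequency is smallest. In the preprint version of \cite{DFS} this leads to fifteen product estimates. They are derived by duality and interpolation from the bilinear estimates of Klainerman-Machedon type for free waves \cite{KM,FK}. Product estimates of this kind have since been classified in \cite{Atlas}.

Here all three factors have the \emph{same} exponent $b<1/2$. The null structure then bounds every interaction by one weight which is symmetric in the three waves, and this weight is handled by H\"older's inequality $L^2 \times L^4 \times L^4$ on cubes whose side is the lowest frequency. In terms of the highest frequency $N$, the null form gains $N^{-b}$ and each $L^4$ norm costs $N^{b-1/4}$. The net power $N^{b-1/2}$ is negative, so any loss falls on the lowest frequency, where $s>0$ absorbs it. The $L^4$ bound comes from the Cauchy-Schwarz inequality and a derivative in one variable. The choice $b<1/2$ also permits sharp time cutoffs, and this reduces the linear estimates for both equations to a bound on $\int_0^T e^{-it\sigma}\,dt$.

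All the estimates are proved below, but the ingredients have precedents. The null structure, the duality argument and the comparison of the angle with the modulations are from \cite{DFS}. The use of one complex scalar unknown, one trilinear integral and Strichartz norms on cubes is as in \cite{BH}. The improvement of Strichartz estimates on small cubes is due to Klainerman and Tataru \cite{KT}, and proofs by volume bounds and tiling are developed by Tao \cite{Tao01} and Selberg \cite{Selberg}. The closest relative of our trilinear estimate is the null form bound for a single dyadic block, with exponents $b=1/2$, in \cite[Section 2.2]{Selberg}. Exponents $b<1/2$ have been used for other problems, for instance in \cite{CHT,GP}, and a truncated Duhamel kernel appears in \cite[Section 2.6]{TaoBook}.

\section{Preliminaries}\label{Prelim}

We write $\wt{\cdot} = (1+\abs{\cdot}^2)^{1/2}$, $D = -i\nabla$ and $\ip{z}{z'} = (z')^\dagger z$. The Fourier transforms in space and in spacetime are $\widehat f(\xi)$ and $\widetilde u(\tau,\xi)$. Constants may depend on $s,b,M,m,g$, but not on $T$.

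Set
$$
  w = \wt{D}^{1/2}\phi + i\wt{D}^{-1/2}\partial_t\phi, \qquad u = (\psi,w) : \R^{1+3} \to \C^5.
$$
Then $\phi = \wt{D}^{-1/2}\re w$ and $\partial_t\phi = \wt{D}^{1/2}\im w$, so $\mathcal D^s$ is identified with $H^s(\R^3;\C^5)$. After the Dirac equation is multiplied by $i\beta$, the Cauchy problem takes the form
\begin{equation}\label{System}
  \bigl(\partial_t + iA(D)\bigr)u = \mathcal N(u) := Ku + B(u,u), \qquad u(0) = f \in H^s,
\end{equation}
where $A(\xi)$ is the Hermitian block matrix $\operatorname{diag}(\alpha\cdot\xi,\wt{\xi})$ and
\begin{align*}
  Ku &= i\bigl(-M\beta\psi,\; (1-m^2)\wt{D}^{-1}\re w\bigr),
  \\
  B(u,u') &= ig\bigl((\wt{D}^{-1/2}\re w)\,\beta\psi',\; \wt{D}^{-1/2}\ip{\beta\psi}{\psi'}\bigr).
\end{align*}
Conversely, let $u$ solve \eqref{System} and put $\phi = \wt{D}^{-1/2}\re w$. The real part of the equation for $w$ says that $\partial_t\phi = \wt{D}^{1/2}\im w$, and its imaginary part is then the Klein-Gordon equation. So the two problems are equivalent.

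Over the reals, $K$ is linear and bounded on $H^s$, and $B$ is bilinear and bounded from $L^2 \times L^2$ to $H^{-2}$, since $L^1(\R^3) \subset H^{-2}$. Thus $u \in C([0,T];H^s)$ solves \eqref{System} in the sense of distributions if and only if
\begin{equation}\label{Duhamel}
  u(t) = U(t)f + \int_0^t U(t')\,\mathcal N(u)(t-t')\,dt' \qquad (0 \le t \le T),
\end{equation}
where $U(t) = e^{-itA(D)}$ and the integral is taken in $H^{-2}$.

\begin{definition}
For $s,b \in \R$, the spaces $X^{s,b}$ and $X^{s,b}_\pm$ are defined by the norms
$$
  \norm{u}_{X^{s,b}} = \bignorm{\wt{\xi}^s\wt{\tau+A(\xi)}^b\,\widetilde u}_{L^2_{\tau,\xi}},
  \qquad
  \norm{v}_{X_\pm^{s,b}} = \bignorm{\wt{\xi}^s\wt{\tau\pm\abs{\xi}}^b\,\widetilde v}_{L^2_{\tau,\xi}}.
$$
The restrictions of their elements to $S_T = (0,T)\times\R^3$ form the spaces $X^{s,b}(S_T)$ and $X_\pm^{s,b}(S_T)$, which carry the quotient norms.
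\end{definition}

By \eqref{Matrices}, $\alpha\cdot\xi$ has the eigenvalues $\pm\abs{\xi}$. Let $\psi = \psi_+ + \psi_-$ be the corresponding orthogonal splitting, so that $(\alpha\cdot\xi)\widetilde{\psi_\pm} = \pm\abs{\xi}\widetilde{\psi_\pm}$. Since $0 \le \wt{\xi} - \abs{\xi} \le 1$,
\begin{equation}\label{Components}
  \norm{u}_{X^{s,b}} \approx \norm{\psi_+}_{X_+^{s,b}} + \norm{\psi_-}_{X_-^{s,b}} + \norm{w}_{X_+^{s,b}}.
\end{equation}
We write $\norm{\psi}_{X^{s,b}}$ and $\norm{w}_{X^{s,b}}$ for the norms of $(\psi,0)$ and $(0,w)$.

\section{Null structure}\label{Null}

Both components of $B$ come from the trilinear form
$$
  \Lambda(w,\psi,\psi') = \iint (\wt{D}^{-1/2}w)\,\ip{\beta\psi}{\psi'}\,dt\,dx.
$$
Indeed, for $u,u' \in L^2(\R^{1+3})$ and a Schwartz function $u'' = (\psi'',w'')$,
\begin{multline}\label{Duality}
  \iint \ip{B(u,u')}{u''}\,dt\,dx
  \\
  = ig\Bigl(\tfrac12\Lambda(w,\psi',\psi'') + \tfrac12\overline{\Lambda(w,\psi'',\psi')}
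  + \overline{\Lambda(w'',\psi',\psi)}\Bigr).
\end{multline}
In the Fourier variables $X_j = (\tau_j,\xi_j)$, with $X_2 = X_0+X_1$,
\begin{equation}\label{LambdaFT}
  \Lambda(w,\psi,\psi') = c\iint \wt{\xi_0}^{-1/2}\,\widetilde w(X_0)\,
  \ip{\beta\widetilde\psi(X_1)}{\widetilde{\psi'}(X_2)}\,dX_0\,dX_1.
\end{equation}

To treat all signs at once, put $a_0 = \abs{\xi_0}$, $a_1 = \pm\abs{\xi_1}$ and $a_2 = \pm\abs{\xi_2}$, where the two signs are independent. The frequency and modulation weights are
$$
  N_j = \wt{\xi_j}, \qquad L_j = \wt{\tau_j + a_j} \qquad (j=0,1,2),
$$
and the subscripts $\min$ and $\max$ refer to all three indices. Each $N_j$ is at most the sum of the other two. So the middle one is at least $\Nmax/2$, and
\begin{equation}\label{Pairs}
  N_jN_k \ge \tfrac12\Nmin\Nmax \qquad (j \ne k).
\end{equation}

\begin{lemma}\label{NullLemma}
Let $0 \le b \le 1/2$ and $X_2 = X_0+X_1$. For $j=1,2$, suppose that $\xi_j \ne 0$ and that $z_j \in \C^4$ satisfies $(\alpha\cdot\xi_j)z_j = a_jz_j$. Then
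$$
  \frac{\abs{\ip{\beta z_1}{z_2}}}{N_0^{1/2}} \lesssim
  \frac{\Lmax^b}{\Nmin^{1/2}\Nmax^b}\,\abs{z_1}\abs{z_2}.
$$
\end{lemma}

\begin{proof}
The unit vectors $\omega_j = \xi_j/a_j$ satisfy $(\alpha\cdot\omega_j)z_j = z_j$. By \eqref{Matrices},
$$
  2\ip{\beta z_1}{z_2}
  = \ip{\beta(\alpha\cdot\omega_1)z_1}{z_2} + \ip{\beta z_1}{(\alpha\cdot\omega_2)z_2}
  = \ip{\beta\,\alpha\cdot(\omega_1-\omega_2)z_1}{z_2}.
$$
Hence $\abs{\ip{\beta z_1}{z_2}} \le \theta\abs{z_1}\abs{z_2}$, where $\theta = \frac12\abs{\omega_1-\omega_2} \le 1$. Squaring the relation $\xi_0 = a_2\omega_2 - a_1\omega_1$ gives
$$
  4a_1a_2\theta^2 = (a_0+a_1-a_2)(a_0-a_1+a_2).
$$
The first factor on the right has modulus at most $3\Lmax$, because $\tau_0+\tau_1-\tau_2=0$. The second has modulus at most $4\max(\abs{\xi_1},\abs{\xi_2})$. Thus $\min(\abs{\xi_1},\abs{\xi_2})\theta^2 \le 3\Lmax$, and so $\min(N_1,N_2)\theta^2 \le 4\Lmax$. It follows that
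$$
  \frac{\theta}{N_0^{1/2}} \le \frac{\theta^{2b}}{N_0^{1/2}}
  \le \frac{(4\Lmax)^b}{\Nmin^{1/2-b}\bigl(N_0\min(N_1,N_2)\bigr)^b},
$$
and \eqref{Pairs} finishes the proof.
\end{proof}

\section{Some properties of $X^{s,b}$}

Up to a constant factor, $\norm{u}_{X^{s,b}}$ is the norm of $U(-t)u(t)$ in $H^b(\R;H^s)$. In particular, if $\chi \in C_c^\infty(\R)$, then multiplication by $\chi(t)$ is bounded on $X^{s,b}$, and $f \mapsto \chi(t)U(t)f$ is bounded from $H^s$ to $X^{s,b}$. For $0 \le b < 1/2$ we have the embeddings
\begin{equation}\label{Embeddings}
  X^{s,b} \subset L^2(\R;H^s) \subset X^{s,-b}, \qquad X^{s,1-b} \subset C_{\mathrm b}(\R;H^s).
\end{equation}

We localize in time by truncating the Duhamel kernel. Define
$$
  R_TF(t) = \int_0^T U(t')F(t-t')\,dt'.
$$
If $F$ vanishes for $t<0$, then so does $R_TF$, and on $[0,T]$ it is the usual Duhamel integral. Being a convolution, $R_T$ is a Fourier multiplier, and we use this to define it on $X^{s,-b}$.

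\begin{lemma}\label{LinearLemma}
Let $0<b<1/2$ and $0<T\le1$. Then
\begin{gather*}
  \norm{\one_{[0,T]}(t)U(t)f}_{X^{s,b}} \lesssim \norm{f}_{H^s},
  \\
  \norm{R_TF}_{X^{s,1-b}} \lesssim \norm{F}_{X^{s,-b}},
  \qquad
  \norm{R_TF}_{X^{s,b}} \lesssim T^{1-2b}\norm{F}_{X^{s,-b}}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $k(\sigma) = \int_0^T e^{-it\sigma}\,dt$. The Fourier transforms of $\one_{[0,T]}U(t)f$ and $R_TF$ are $k(\tau+A(\xi))\widehat f$ and $k(\tau+A(\xi))\widetilde F$. From $\abs{k(\sigma)} \le \min(T,2/\abs{\sigma})$ we get
$$
  \abs{k(\sigma)} \le 3\wt{\sigma}^{-1}, \qquad \abs{k(\sigma)} \le 3T^{1-2b}\wt{\sigma}^{-2b}.
$$
The three estimates follow, the first because $\wt{\sigma}^{b-1} \in L^2(\R)$.
\end{proof}

The next standard fact is needed only for uniqueness.

\begin{lemma}\label{CutoffLemma}
Let $0<b<1/2$. If $u \in X^{s,b}$ and $\norm{u(t)}_{H^s}$ is bounded on some interval $(0,T)$, then $\one_{t>0}\,u \in X^{s,b}$.
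\end{lemma}

\begin{proof}
With $v(t) = U(-t)u(t)$, Plancherel's theorem gives
$$
  \norm{u}_{X^{s,b}}^2 \approx \int \norm{v(t)}_{H^s}^2\,dt
  + \iint \frac{\norm{v(t)-v(t')}_{H^s}^2}{\abs{t-t'}^{1+2b}}\,dt\,dt'.
$$
The cutoff increases the right side by at most $b^{-1}\int_0^\infty t^{-2b}\norm{v(t)}_{H^s}^2\,dt < \infty$.
\end{proof}

Dispersion enters only through the following $L^4$ estimate, which is proved in Section \ref{L4Proof}.

\begin{lemma}\label{L4Lemma}
Let $1/4<b<1/2$, and let $Q$ be a cube of side $\mu$ contained in the ball $\abs{\xi} \le N$ of $\R^3$. If $v$ is scalar and $\widetilde v$ is supported in $\R \times Q$, then
\begin{equation}\label{L4}
  \norm{v}_{L^4(\R^{1+3})} \lesssim \mu^{5/4-2b}N^{b-1/4}\norm{v}_{X_\pm^{0,b}}.
\end{equation}
\end{lemma}

\section{Proof of Theorem \ref{Thm1}}

Fix $s>0$ and $b$ as in \eqref{bRange}. We first deduce the theorem from the estimate
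\begin{equation}\label{Bilinear}
  \norm{B(u,u')}_{X^{s,-b}} \lesssim \norm{u}_{X^{s,b}}\norm{u'}_{X^{s,b}}.
\end{equation}
Together with \eqref{Embeddings}, which takes care of $K$, it implies
\begin{equation}\label{Lipschitz}
  \norm{\mathcal N(u)-\mathcal N(u')}_{X^{s,-b}}
  \lesssim \bigl(1+\norm{u}_{X^{s,b}}+\norm{u'}_{X^{s,b}}\bigr)\norm{u-u'}_{X^{s,b}}.
\end{equation}

Let $Y$ be the closed subspace of $X^{s,b}$ of functions vanishing for $t<0$. For $0<T\le1$ define $\Phi_T : Y \to Y$ by
$$
  \Phi_T(u) = \one_{[0,T]}(t)U(t)f + R_T\mathcal N(u).
$$
By Lemma \ref{LinearLemma} and \eqref{Lipschitz}, $\norm{\Phi_T(0)}_Y \le C\norm{f}_{H^s}$, and on the ball $\norm{u}_Y \le \rho$ the map $\Phi_T$ has Lipschitz constant at most $CT^{1-2b}(1+\rho)$. It is therefore a contraction of this ball into itself whenever
\begin{equation}\label{Smallness}
  \rho \ge 2C\norm{f}_{H^s}, \qquad CT^{1-2b}(1+\rho) \le \tfrac12.
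\end{equation}
The fixed point $u$ agrees on $[0,T]$ with
\begin{equation}\label{Sharp}
  u^\sharp = U(t)f + R_T\mathcal N(u),
\end{equation}
and $R_T\mathcal N(u) \in X^{s,1-b}$ by Lemma \ref{LinearLemma}. Hence $u \in X^{s,1-b}(S_T) \subset C([0,T];H^s)$, and $u$ satisfies \eqref{Duhamel}. This proves existence.

If $f$ and $f'$ both satisfy \eqref{Smallness}, their fixed points obey $\norm{u-u'}_Y \le 2C\norm{f-f'}_{H^s}$. By \eqref{Sharp}, \eqref{Lipschitz} and Lemma \ref{LinearLemma}, the dependence is then Lipschitz in $X^{s,1-b}(S_T)$, and so in $C([0,T];H^s)$.

For uniqueness, let $u_1,u_2 \in C([0,T];H^s) \cap X^{s,b}(S_T)$ be solutions with the same data $f$. By Lemma \ref{CutoffLemma} we may extend them to elements of $Y$. Choose $\rho \ge \max_j\norm{u_j}_Y$ and $0<T' \le T$ so that \eqref{Smallness} holds for $T'$. The values of $\Phi_{T'}(v)$ for $t<T'$ depend only on those of $v$ for $t<T'$. So by \eqref{Duhamel} and induction, $\Phi_{T'}^n(u_j) = u_j$ for $t<T'$ and all $n$. Both sequences of iterates converge to the same fixed point, hence $u_1=u_2$ on $[0,T']$. Now let $[0,t_0]$ be the largest interval on which the two solutions agree; it is closed by continuity. If $t_0<T$, the same argument started at $t_0$ enlarges it. Thus $t_0=T$.

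\subsection{Proof of \eqref{Bilinear}}

The dual of $X^{-s,b}$ is $X^{s,-b}$. By \eqref{Duality}, it is therefore enough to show that
\begin{equation}\label{Trilinear}
  \abs{\Lambda(w,\psi,\psi')} \lesssim
  \norm{w}_{X^{s_0,b}}\norm{\psi}_{X^{s_1,b}}\norm{\psi'}_{X^{s_2,b}}
\end{equation}
when $(s_0,s_1,s_2)$ is a permutation of $(s,s,-s)$ and the factor with index $-s$ is a Schwartz function. For every such permutation, \eqref{Pairs} gives
\begin{equation}\label{Sobolev}
  N_0^{-s_0}N_1^{-s_1}N_2^{-s_2} \lesssim \Nmin^{-s}.
\end{equation}

Split both spinors in \eqref{LambdaFT} into their $\pm$ parts. Fix one of the four resulting terms, give $a_1$ and $a_2$ the corresponding signs, and put
$$
  F_0 = N_0^{s_0}L_0^b\abs{\widetilde w}, \qquad
  F_1 = N_1^{s_1}L_1^b\abs{\widetilde{\psi_\pm}}, \qquad
  F_2 = N_2^{s_2}L_2^b\abs{\widetilde{\psi'_\pm}}.
$$
By \eqref{Components}, Lemma \ref{NullLemma} and \eqref{Sobolev}, the estimate \eqref{Trilinear} follows from
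\begin{equation}\label{Symmetric}
  \iint \frac{\Lmax^b}{(L_0L_1L_2)^b}\,
  \frac{F_0(X_0)F_1(X_1)F_2(X_2)}{\Nmin^{s+1/2}\Nmax^b}\,dX_0\,dX_1
  \lesssim \prod_{j=0}^2\norm{F_j}_{L^2}.
\end{equation}

For $\mu \in \{1,2,4,\dots\}$, let $J_\mu$ be the part of this integral over the region $\Omega_\mu$ where $\mu \le \Nmin < 2\mu$. Tile $\R^3$ by a grid of cubes $Q$ of side $\mu$, and write $F^Q = \one_{\R\times Q}F$. Call a triple of cubes $(Q_0,Q_1,Q_2)$ \emph{admissible} if some point of $\Omega_\mu$ has $\xi_j \in Q_j$ for $j=0,1,2$.

Fix an admissible triple, and let $N$ be the supremum of $\wt{\xi}$ over its three cubes. At every point of $\Omega_\mu$ belonging to the triple,
$$
  \mu \le N \le \Nmax + \sqrt3\,\mu \le 3\Nmax.
$$
The contribution of the triple to $J_\mu$ is thus at most a constant times
$$
  \mu^{-s-1/2}N^{-b}\sum_{j<k}\iint \frac{F_0^{Q_0}F_1^{Q_1}F_2^{Q_2}}{L_j^bL_k^b}\,dX_0\,dX_1.
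$$
By Plancherel's theorem, each of these integrals is the spacetime integral of a product of three functions. We put the two functions with Fourier transforms $F_j^{Q_j}/L_j^b$ and $F_k^{Q_k}/L_k^b$ in $L^4$, using \eqref{L4}, and the third in $L^2$. Since $b<1/2$ and $N \ge \mu$, the resulting coefficient is
$$
  \mu^{-s-1/2}N^{-b}\bigl(\mu^{5/4-2b}N^{b-1/4}\bigr)^2
  = \mu^{2-4b-s}N^{b-1/2} \le \mu^{3/2-3b-s}.
$$
Therefore
$$
  J_\mu \lesssim \mu^{3/2-3b-s}\sum_{\text{admissible}}
  \norm{F_0^{Q_0}}_{L^2}\norm{F_1^{Q_1}}_{L^2}\norm{F_2^{Q_2}}_{L^2}.
$$

In an admissible triple one of the cubes meets the ball $\abs{\xi} \le 2\mu$. There are $O(1)$ choices for this cube and its index. Once they are fixed, the relation $\xi_2=\xi_0+\xi_1$ shows that each of the two remaining cubes determines the other up to $O(1)$ choices. By the Cauchy-Schwarz inequality the last sum is $\lesssim \prod_j\norm{F_j}_{L^2}$. Finally, $3/2-3b-s<0$ by \eqref{bRange}, so we can sum over $\mu$. This proves \eqref{Symmetric}, and hence \eqref{Bilinear}. \qed

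\begin{remark}\label{Comparison}
The solution class in \cite{DFS} is $\psi_\pm \in X_\pm^{s,b'}(S_T)$, $\phi \in \mathcal H^{s+1/2,b'}(S_T)$, where $b' \in (1/2,1)$ is close to $1/2$ and
$$
  \norm{\phi}_{\mathcal H^{s+1/2,b'}} \approx
  \bignorm{\wt{\xi}^{s-1/2}(\wt{\xi}+\abs{\tau})\wt{\abs{\tau}-\abs{\xi}}^{b'}\,\widetilde\phi}_{L^2}.
$$
We have $\widetilde w = \wt{\xi}^{-1/2}(\wt{\xi}-\tau)\widetilde\phi$, and for either sign of $\tau$,
$$
  \abs{\wt{\xi}-\tau}\,\wt{\tau+\abs{\xi}}^{b'}
  \lesssim \wt{\tau-\abs{\xi}}\wt{\tau+\abs{\xi}}^{b'}
  \le \wt{\abs{\tau}+\abs{\xi}}\wt{\abs{\tau}-\abs{\xi}}^{b'}.
$$
So a solution in that class has $u \in X^{s,b'}(S_T)$, and our uniqueness statement applies to it.

Conversely, after $T$ is halved, our solution lies in that class with $b'=1-b$. For $\psi_\pm$ this is \eqref{Components}. For $\phi$, note that the last component $w^\sharp$ of \eqref{Sharp} satisfies $\partial_t\re w^\sharp = \wt{D}\im w^\sharp$ on all of $(-\infty,T)$. Take a real $\chi \in C_c^\infty(-\infty,T)$ equal to $1$ on $[0,T/2]$. Then $\wt{D}^{-1/2}\re(\chi w^\sharp)$ extends $\phi$ from $S_{T/2}$, and its time derivative is
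$$
  \wt{D}^{1/2}\im(\chi w^\sharp) + \wt{D}^{-1/2}\re(\chi' w^\sharp).
$$
Both $\chi w^\sharp$ and $\chi'w^\sharp$ belong to $X_+^{s,b'}$, and the weight $\wt{\abs{\tau}-\abs{\xi}}$ is even and at most $\wt{\tau+\abs{\xi}}$. Hence the extension belongs to $\mathcal H^{s+1/2,b'}$.
\end{remark}

\section{Proof of \eqref{L4}}\label{L4Proof}

The Fourier transform of $v^2$ is a constant multiple of $\widetilde v * \widetilde v$. By Plancherel's theorem and the Cauchy-Schwarz inequality,
$$
  \norm{v}_{L^4}^4 = \norm{v^2}_{L^2}^2 \lesssim \norm{v}_{X_\pm^{0,b}}^4\,
  \sup_{\tau,\xi}\int_Q\int_\R
  \frac{d\lambda\,d\eta}{\bigl\lvert\lambda\pm\abs{\eta}\bigr\rvert^{2b}\,
  \bigl\lvert\tau-\lambda\pm\abs{\xi-\eta}\bigr\rvert^{2b}}.
$$
Since $1/4<b<1/2$, scaling gives $\int_\R \abs{\lambda}^{-2b}\abs{a-\lambda}^{-2b}\,d\lambda = C_b\abs{a}^{1-4b}$ with $C_b<\infty$. It therefore remains to prove, uniformly in $\tau$ and $\xi$, that
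\begin{equation}\label{Integral}
  \int_Q \abs{h(\eta)}^{1-4b}\,d\eta \lesssim \mu^{5-8b}N^{4b-1},
  \qquad\text{where}\qquad h(\eta) = \abs{\eta}+\abs{\xi-\eta}\pm\tau.
\end{equation}

Rotate the coordinates so that $\xi = (\abs{\xi},0,0)$, and write $\eta = (y,\sqrt p\cos\varphi,\sqrt p\sin\varphi)$. Then $d\eta = \frac12\,dy\,dp\,d\varphi$ and
$$
  h = \sqrt{y^2+p} + \sqrt{(\abs{\xi}-y)^2+p} \pm \tau.
$$
For fixed $y$, the condition $\abs{\eta} \le N$ defines an interval of values of $p$, and on this interval $\partial_p h \ge 1/(2N)$. So the condition $\abs{h} \le r$ confines $p$ to an interval of length at most $4Nr$. On $Q$, the variable $y$ ranges over an interval of length at most $\sqrt3\,\mu$. Using also $\abs{Q} = \mu^3$, we obtain
$$
  \bigl\lvert\{\eta \in Q : \abs{h(\eta)} \le r\}\bigr\rvert \lesssim \min(\mu Nr,\mu^3) \qquad (r>0).
$$
As $\abs{h}^{1-4b} = (4b-1)\int_{\abs{h}}^\infty r^{-4b}\,dr$, it follows that
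$$
  \int_Q\abs{h}^{1-4b}\,d\eta
  \lesssim \mu N\int_0^{\mu^2/N} r^{1-4b}\,dr + \mu^3\int_{\mu^2/N}^\infty r^{-4b}\,dr
  \lesssim \mu^{5-8b}N^{4b-1}.
$$
This is \eqref{Integral}. Lemma \ref{L4Lemma} and Theorem \ref{Thm1} are now proved. \qed

\end{document}
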